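# Diffusion Limited Aggregation and Random Pruning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplace radius $F_1^{(n)}$ of a cluster grown by diffusion limited aggregation (DLA) is the linear coefficient in the Laurent expansion of its conformal map. Simulations led to the proposal that it becomes a deterministic function of the particle number $n$. We prove a limit on how deterministic it can be, for off-lattice DLA in the plane and without any scaling assumption. Its relative deviation from any deterministic function of $n$ almost surely exceeds a universal constant times $\sqrt{(\ln\ln n)/n}$ infinitely often. Its relative ensemble width is at least of order $n^{-1/2}$ on average over $\ln n$. Both results follow from an approximate symmetry of the model: deleting $m$ random leaves at time $n+m$ reproduces the law at time $n$, with an error $O(m/\sqrt n)$ in total variation. Whether the width tends to zero remains open.

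## I. INTRODUCTION

In the diffusion limited aggregation (DLA) model of Witten and Sander [1], random walkers arrive one at a time from far away and stick where they first touch a growing cluster. Simulations in the plane produce branched objects of dimension $D\approx1.71$. Hastings and Levitov [2] described the growth by conformal maps, whose Laurent coefficients then became natural variables for the problem.

We consider the off-lattice model with discs of unit diameter. Let $z_0=0,z_1,z_2,\dots$ be the particle centers, and let $A_n$ be the union of the closed discs of radius 1 about $z_0,\dots,z_n$. A walker sticks when its center reaches $A_n$, so $z_{n+1}$ is drawn from the harmonic measure of $A_n$. The conformal map from $|w|>1$ onto the unbounded component of the complement of $A_n$ has the expansion

$$\Phi^{(n)}(w)=F_1^{(n)}w+F_0^{(n)}+F_{-1}^{(n)}w^{-1}+\cdots,\qquad F_1^{(n)}>0. \tag{1}$$

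The coefficient $F_1^{(n)}$ is the Laplace radius, or logarithmic capacity. Davidovitch *et al.* [3] measured the relative width

$$\sigma_1^{(n)}=\frac{\sqrt{\langle g_n^2\rangle-\langle g_n\rangle^2}}{\langle g_n\rangle},\qquad g_n=\big(F_1^{(n)}\big)^2, \tag{2}$$

in clusters built by iterated maps. They found that it decreases with $n$, concluded that $n^{-1/D}F_1^{(n)}$ tends to a deterministic constant, and left the explanation as an open problem. Later simulations with random walkers [4,5] suggest instead a slow crossover, with the relative spread of $F_1$ leveling off near $0.012$. Neither picture has been proved.

Existing theory addresses other questions. Kesten [6] bounded the radius on the square lattice by $O(n^{2/3})$. Halsey related the mean growth of $F_1$ to the third moment of the harmonic measure [7], an idea that Losev and Smirnov turned into rigorous growth bounds [8]. Eberz-Wagner [9] proved that lattice clusters have infinitely many holes. Dembo and Junge [10] recently obtained linear growth of the lattice edge boundary, and bounds on near contacts off the lattice. To our knowledge, no earlier theorem gives a lower bound on the fluctuations of $F_1$. The obstacle is that changing one walker usually changes all later growth in an uncontrolled way.

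The aim of this paper is to prove such bounds. Below, $c$ and $C$ denote positive constants that may change from line to line and are universal unless stated otherwise. Our main result is that, for **every** deterministic sequence $r_n>0$, with probability one

$$\limsup_{n\to\infty}\ \sqrt{\frac{n}{\ln\ln n}}\ \left|\ln\frac{F_1^{(n)}}{r_n}\right|\ \ge\ c. \tag{3}$$

In particular, $n^{-1/D}F_1^{(n)}$ cannot equal a deterministic constant up to a remainder $O(n^{-1/2})$, whatever deterministic corrections to scaling are included.

For the ensemble width we prove, for every $n\ge1$,

$$\sigma_1^{(n)}\ \ge\ \frac{\ell\,x(n)-Cn^{-1/4}}{1+\sqrt{6n+9}},\qquad x(n)=n\,\frac{\langle g_{n+1}\rangle-\langle g_n\rangle}{\langle g_n\rangle}. \tag{4}$$

Here $\ell>0$ is a lower bound on the fraction of particles that are leaves, and $x(n)$ is the local growth exponent, expected to approach $2/D$. With no assumption on $x(n)$, Eq. (4) implies

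$$\liminf_{N\to\infty}\ \frac1{\ln N}\sum_{n=1}^N\frac{\sqrt n\,\sigma_1^{(n)}}{n}\ \ge\ \frac{\ell}{\sqrt6}. \tag{5}$$

The starting point is that a leaf, meaning a particle to which nothing has stuck, can be erased from the history without moving any other particle. We show that erasing $m$ randomly chosen leaves is statistically almost the same as going back $m$ steps in time. If $Q$ is the law of a history of $n+m$ walkers pruned in this way, and $P$ is the law of a history of $n$ walkers, then

$$|Q(\mathcal B)-P(\mathcal B)|\le Cm/\sqrt n\qquad\text{for every event }\mathcal B. \tag{6}$$

Pruning hardly changes $F_1$, whereas going back in time does. The two facts are compatible only if $F_1$ fluctuates.

Several general ideas are borrowed. Counting insertions against deletions, with a second moment estimate, follows Kesten's ratio theorem for self-avoiding walks [11]. Our exchange identity is a discrete form of Mecke's formula [12]. Deducing fluctuations from the closeness of two laws is the method of Chatterjee [13], and Eq. (4) is a Cramér–Rao inequality akin to the thermodynamic uncertainty relations [14].

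These results fall short of deciding whether $\sigma_1^{(n)}\to0$. They concern the random walker model itself, and not its approximation by iterated bump maps.

Section II defines the pruning, and Section III collects the estimates that we need. Section IV derives Eqs. (3)–(6), and Section V discusses what remains open. The appendices prove that a positive fraction of the particles are leaves.

## II. PRUNING PROCEDURE

A *history* of length $n$ is a list $\gamma=(\gamma_1,\dots,\gamma_n)$ of paths, and $z_j$ is the first point of $\gamma_j$ in $A_{j-1}$. In DLA the paths are independent Brownian motions started uniformly on a circle about the seed. This gives the harmonic measure from infinity exactly, as long as the circle encloses the cluster. Each calculation below involves finitely many walkers, and we place the circle far outside any cluster that they can build. The symbol $P$ and angular brackets refer to this ensemble, and $\langle X;\mathcal E\rangle$ is the average of $X$ times the indicator of $\mathcal E$.

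With probability one, $z_j$ lies at distance 1 from exactly one earlier center, its *parent*. A *leaf* is a particle, other than the seed, with no children. In Appendix A we prove that there is a universal $\ell\in(0,1)$ with

$$P(\text{there are at most }\ell n\text{ leaves at time }n)\le3e^{-cn}. \tag{7}$$

Let $S$ be a set of leaves, and let $\gamma-S$ be the list with their paths deleted. *Every remaining walker sticks at the same point, and to the same parent, as before.* This follows by induction on the order of arrival. A remaining path did not meet the original cluster before its sticking point, so it does not meet the smaller cluster earlier either. It still stops there, because its parent is not a leaf and has been kept.

It will be useful to protect the beginning of the history. Fix an integer $k\ge0$, consider only histories of length at least $k$, and call a leaf *removable* if its index exceeds $k$. Let $L(\gamma)$ be the number of removable leaves. Deleting a leaf can turn only its parent into a leaf. Hence, for any set $S$ of removable leaves,

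$$L(\gamma)-|S|\le L(\gamma-S)\le L(\gamma). \tag{8}$$

We write $L_n$ for the value of $L$ on the first $n$ walkers. Taking $S$ to be the last particle gives $L_n\le L_{n+1}\le L_n+1$.

An *$m$-pruning* of $\gamma$ is a history $\gamma-S$ in which $S$ consists of $m$ removable leaves. A *random* $m$-pruning chooses $S$ uniformly. If there are fewer than $m$ removable leaves, it discards the last $m$ walkers instead. Equation (6) refers to $k=0$.

## III. MATHEMATICAL BACKGROUND

We first bound the effect of pruning on the Laplace radius. We then introduce the statistical objects that control its effect on the law of the history.

### A. Laurent expansion

We use three classical facts about a univalent map of the form (1) [15]:

- The area omitted by the map is at most $\pi F_1^2$.
- Its derivative obeys $|\Phi'(w)|\ge F_1(1-|w|^{-2})$.
- By Koebe's theorem, $\Phi(w)$ is at distance at least $\frac14(|w|-1)|\Phi'(w)|$ from the omitted set.

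The set $A_n$ contains $n+1$ disjoint open discs of radius $1/2$ and lies within distance $n+1$ of the seed. Therefore

$$\tfrac12\sqrt{n+1}\le F_1^{(n)}\le n+1. \tag{9}$$

Let $G(z)=\ln|\Phi^{-1}(z)|$ be the Green function, extended by zero to the omitted set. The last two facts, together with $(e^G-1)(1-e^{-2G})\ge G^2$, show that a point $z$ is at distance at least $F_1G(z)^2/4$ from the cluster. By Eq. (9), for any history of length $n\ge1$,

$$G(z)\le3n^{-1/4}\qquad\text{when }\operatorname{dist}(z,A_n)\le1. \tag{10}$$

Now let $\gamma-S$ be a pruning of length $n$. Denote the pruned and unpruned sets by $A'\subset A$. The function $G_{A'}-G_A$ is bounded and harmonic outside $A$. Evaluating it at infinity gives

$$\ln F_1(\gamma)-\ln F_1(\gamma-S)=\int G_{A'}\,d\omega,$$

where $\omega$ is the harmonic measure of $A$. The integrand vanishes except on the discs of the deleted leaves, and these lie within distance 1 of $A'$. Let $\omega_j$ be the probability that the next walker sticks to particle $j$ of $\gamma$. Then

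$$0\le\ln F_1(\gamma)-\ln F_1(\gamma-S)\le3n^{-1/4}\sum_{j\in S}\omega_j,\qquad\sum_j\omega_j=1. \tag{11}$$

### B. Statistical objects and the relations between them

The inverse of pruning is insertion. A history $\gamma$ of length $n$ has *slots* $s=k,\dots,n$, where slot $s$ follows the first $s$ walkers. Insert an independent walker in slot $s$, and let $p_s(\gamma)$ be the probability that it ends up as a leaf. Define

$$I(\gamma)=\sum_{s=k}^np_s(\gamma),$$

and write $I_n$ for its value on the first $n$ walkers.

In a history of length $n+1$, deleting the path with a fixed index $j$ leaves an ordinary history of length $n$. The deleted path is an independent walker in slot $j-1$. Summing over $j>k$, we obtain for any bounded function $h$

$$\langle I\,h\rangle_n=\Big\langle\sum_{j\ \text{removable}}h(\gamma-j)\Big\rangle_{n+1}. \tag{12}$$

The subscripts give the length of the history.

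Next we bound the change of $I$ under pruning. Consider a walker inserted in a history $\gamma$ of length $N$. Its *blocker* is the first later walker whose path, followed up to its original sticking point, comes within distance 1 of the inserted center. The inserted particle is a leaf exactly when it has no blocker. Let $V_j(\gamma)$ be the probability, summed over the slots, that $j$ is its parent or its blocker. Then $\sum_jV_j\le2(N+1)$, and for any set $S$ of removable leaves

$$I(\gamma-S)\le I(\gamma)+\sum_{j\in S}V_j(\gamma). \tag{13}$$

To prove this, match each slot of $\gamma-S$ with the slot of $\gamma$ directly after the same retained walker, and match slot 0 with slot 0. The matching is injective. Insert the same path in both slots. If its parent in $\gamma$ is not in $S$, it sticks at the same point in both histories. If it also has a blocker in $\gamma$ that is not in $S$, it is blocked in $\gamma-S$ as well. So it can be a leaf in $\gamma-S$ only if it is a leaf in $\gamma$, or if its parent or blocker belongs to $S$.

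These relations force $I$ and $L$ to be close. Apply Eq. (12) with $h=L$ and with $h=I$, and use Eqs. (8) and (13):

$$\begin{aligned}
\langle I_nL_n\rangle&\ge\langle L_{n+1}(L_{n+1}-1)\rangle,\\
\langle I_n^2\rangle&\le\langle I_{n+1}L_{n+1}\rangle+2(n+2),\\
\langle I_{n+1}L_{n+1}\rangle&\le\langle L_{n+2}^2\rangle\le\langle(L_{n+1}+1)^2\rangle.
\end{aligned}$$

Also $L_n\le L_{n+1}\le n+1$. On expanding $(I_n-L_n)^2$, the terms in $L_{n+1}^2$ cancel, and we find

$$\langle(I_n-L_n)^2\rangle\le4\langle L_{n+1}\rangle+2n+5\le6n+9. \tag{14}$$

## IV. RESULTS AND THEIR INTERPRETATION

This section treats three topics:

(i) The law of a pruned history, including Eq. (6).

(ii) The ensemble width of $F_1$, Eqs. (4) and (5).

(iii) The fluctuations of $F_1$ along a single history, Eq. (3).

### A. The law of a pruned history

Let $k\le\ell n/2$, $1\le m\le\ell n/8$ and $N=n+m$. Let $\gamma$ have length $N$, and let $\gamma'=\gamma-S$ be a random $m$-pruning. Write $I'=I(\gamma')$ and $L'=L(\gamma')$.

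Denote by $\mathcal G$ the event that $\gamma$ has more than $\ell N$ leaves. On $\mathcal G$ we have $L_N\ge\ell N/2$, and Eq. (8) gives $L'-m\ge\ell n/4$.

#### 1. A bound on the density

For $h\ge0$,

$$\langle h(\gamma');\mathcal G\rangle=\sum_S\Big\langle h(\gamma-S)\binom{L_N}{m}^{-1};\ \mathcal G,\ S\text{ consists of leaves}\Big\rangle,$$

where the sum runs over the $m$-element subsets of $\{k+1,\dots,N\}$. By Eq. (8), the binomial coefficient is at least $(L'-m)^m/m!$.

For fixed $S$, the history $\gamma-S$ has law $P$, and the deleted paths are independent of it. They occupy some slots $s_1\le\dots\le s_m$, and this sets up a bijection between subsets $S$ and such lists of slots. If all the deleted particles are leaves, then each is a leaf when inserted alone, by Section II. Given $\gamma-S$, this has probability at most $p_{s_1}\cdots p_{s_m}$.

The sum of these products is the coefficient of $t^m$ in

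$$\prod_s(1-p_st)^{-1}=\exp\Big(\sum_{r\ge1}\frac{t^r}{r}\sum_sp_s^r\Big).$$

Since $\sum_sp_s^r\le I'$, this coefficient is at most that of $(1-t)^{-I'}$, and so at most $(I'+m)^m/m!$. Thus the part of the pruned law that comes from $\mathcal G$ has a density $\rho$ with respect to $P$. The density vanishes unless $L'-m\ge\ell n/4$, and there it satisfies

$$\rho\le\Big(\frac{I'+m}{L'-m}\Big)^m\le e^{Y},\qquad Y=\frac{4m}{\ell n}\,(I'-L'+2m)_+. \tag{15}$$

Equations (8) and (13) bound $Y$ in terms of the unpruned history:

$$Y\le\frac{4m}{\ell n}\Big(|I_N-L_N|+3m+\sum_{j\in S}V_j\Big). \tag{16}$$

For each $\gamma\in\mathcal G$, the average over $S$, denoted by an overbar, obeys

$$\overline{\sum_{j\in S}V_j}\le\frac{2m(N+1)}{L_N}\le\frac{8m}{\ell}. \tag{17}$$

#### 2. Pruning of a few leaves

Take $k=0$. For any event $\mathcal B$,

$$\int_{\mathcal B}(\rho-1)\,dP\le\int\rho\,(1-1/\rho)_+\,dP\le\langle Y;\mathcal G\rangle.$$

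Equations (7), (14), (16) and (17) then give

$$Q(\mathcal B)-P(\mathcal B)\le C\Big(\frac m{\sqrt n}+\frac{m^2}n\Big)+3e^{-cn}.$$

Applying this also to the complement of $\mathcal B$ proves Eq. (6) for $m\le\min(\sqrt n,\ell n/8)$. For larger $m$, Eq. (6) is trivial once $C$ is large enough.

As a first application, let $R_n=\max_{j\le n}|z_j|$, and let $\tau_r$ be the first $n$ with $R_n\ge r$. Then

$$P(\tau_r=n+1)=P(R_{n+1}\ge r)-P(R_n\ge r).$$

On $\mathcal G$, a random 1-pruning changes the radius with probability at most $1/(\ell n)$. Equations (6) and (7) therefore yield, uniformly in $r$,

$$P(\tau_r=n+1)\le C/\sqrt n. \tag{18}$$

#### 3. Pruning of many leaves

For $m\gg\sqrt n$, Eq. (6) says nothing, but a Gaussian lower bound survives. Let $\mathcal B$ be a set of histories of length $n$. Suppose that, with probability at least $p>0$, the history $\gamma$ belongs to $\mathcal G$ and at least half of its $m$-prunings belong to $\mathcal B$. We claim that

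$$P(\mathcal B)\ge c_p\exp(-C_1m^2/n), \tag{19}$$

where $C_1$ is universal and $c_p>0$ depends only on $p$.

By Eq. (14) and Chebyshev's inequality, the extra requirement $|I_N-L_N|\le\sqrt{42n/p}$ costs at most $p/2$ in probability. By Eq. (17), at most a quarter of the prunings of any $\gamma\in\mathcal G$ have $\sum_{j\in S}V_j>32m/\ell$. Hence, with probability at least $p/8$, the event $\mathcal G$ holds, $\gamma'\in\mathcal B$, and Eq. (16) gives

$$Y\le Y_0=C_1\big(1/p+m^2/n\big).$$

By Eq. (15), this probability is at most $e^{Y_0}P(\mathcal B)$, which proves the claim.

### B. The width of the distribution of $F_1$

Take $k=0$, and put $g=F_1^2$ and $g_*=\langle g_n\rangle$. For a history of length $n+1$, Eq. (11) gives

$$\sum_{j\ \text{leaf}}\big[g(\gamma)-g(\gamma-j)\big]\le6n^{-1/4}g_{n+1},\qquad g_{n+1}\le e^6g_n.$$

Equation (12) with $h=g-g_*$ therefore implies

$$\langle I_n(g_n-g_*)\rangle\ge\langle L_{n+1}(g_{n+1}-g_*)\rangle-Cn^{-1/4}g_*.$$

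Subtract $\langle L_{n+1}(g_n-g_*)\rangle$ from both sides. The Cauchy–Schwarz inequality, Eq. (14) and $|L_{n+1}-L_n|\le1$ then give

$$\langle L_{n+1}(g_{n+1}-g_n)\rangle\le\big(1+\sqrt{6n+9}\big)\,\sigma_1^{(n)}g_*+Cn^{-1/4}g_*. \tag{20}$$

The increment $g_{n+1}-g_n$ is nonnegative. By Eqs. (7) and (9), the left side of Eq. (20) is at least

$$\ell n\langle g_{n+1}-g_n\rangle-Cn^3e^{-cn}.$$

Dividing by $g_*\ge1$ proves Eq. (4).

To obtain Eq. (5), note that

$$\sum_{n=1}^N\frac{x(n)}n\ge\ln\frac{\langle g_{N+1}\rangle}{\langle g_1\rangle}\ge\ln N-C,$$

where the last step uses Eq. (9). Multiply Eq. (4) by $(1+\sqrt{6n+9})/n$ and sum over $n$. The error terms are summable, and Eq. (5) follows.

Equation (4) ties the width of the distribution to the rate at which its mean moves. If $x(n)\to2/D$, as expected, the averaging in Eq. (5) is unnecessary, and

$$\liminf_{n\to\infty}\sqrt n\,\sigma_1^{(n)}\ge\frac{2\ell}{\sqrt6\,D}.$$

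### C. Fluctuations along a single history

We now prove Eq. (3). The idea is that a history which follows a given curve can be pruned into one which runs ahead of it. Equation (19) makes such histories too numerous.

Fix an integer $b\ge\max(2/\ell,e^4)$, and fix $\epsilon>0$ with $128C_1b^2\epsilon^2\le1/2$. Both are universal. Put

$$f_n=\ln F_1^{(n)},\qquad y_n=\ln r_n,\qquad w_n=\epsilon\sqrt{(\ln\ln n)/n}.$$

If Eq. (3) with $c=\epsilon$ fails with positive probability, then for some $n_0\ge16$ the event

$$|f_t-y_t|\le w_t\quad\text{for all }t\ge n_0 \tag{21}$$

has a probability $p>0$. We derive a contradiction. In the rest of this subsection, $c$ and $C$ may depend on $p$ and $n_0$, and the index $i$ is large.

Equations (9) and (21) imply $\frac12\ln n-C\le y_n\le\ln n+C$ for $n\ge n_0$. The increments $u_i=y_{b^{i+1}}-y_{b^i}$ therefore satisfy, for any fixed large $i_0$,

$$u_i\le Ci,\qquad\sum_{i=i_0}^j(u_i-1)\ge j-C. \tag{22}$$

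Suppose $u_i\ge1$, and set $W=w_{b^i}$. Divide $[b^i,b^{i+1}]$ into $J=\lfloor u_i/(4W)\rfloor\ge u_i/(8W)$ consecutive intervals with integer endpoints, each of length at most $b^{i+1}/J+1$. One of them, say $[n,n+m]$, has $y_{n+m}-y_n\ge4W$. Its length obeys

$$\frac{m^2}n\le\frac{128\,b^2\epsilon^2\ln\ln b^i}{u_i^2}+2. \tag{23}$$

In particular $1\le m\le\ell n/8$. We protect the first $k=b^{i-1}\le\ell n/2$ walkers.

Let $\mathcal B_i$ be the set of histories of length $n$ that obey the bound (21) for $n_0\le t\le k$ but have $f_n>y_n+w_n$. With probability at least $p/2$, a history of length $N=n+m$ belongs to $\mathcal G$ and obeys (21) up to time $N$. Since $w_t$ is decreasing, such a history has

$$f_N\ge y_N-W\ge y_n+3W.$$

By Eq. (11), a random $m$-pruning lowers $\ln F_1$ on average by at most

$$3n^{-1/4}m/L_N=O\big(n^{-3/4}\sqrt{\ln\ln n}\big),$$

which is less than $W/2$. At least half of the prunings therefore lose no more than $W$. They keep the first $k$ particles, so they belong to $\mathcal B_i$. Equations (19) and (23), with our choice of $\epsilon$, give

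$$P(\mathcal B_i)\ge c\,i^{-1/(2u_i^2)}\ge c\,u_i/i. \tag{24}$$

For the second inequality, the power of $i$ is at least $i^{-1/2}\ge u_i/i$ when $u_i\le\sqrt i$. Otherwise it is at least $1/2$, and $u_i\le Ci$.

When $u_i<1$, let $\mathcal B_i$ be empty. In both cases $P(\mathcal B_i)\ge c(u_i-1)/i$. Summation by parts and Eq. (22) then show that $\sum_iP(\mathcal B_i)=\infty$.

On $\mathcal B_i$, however, the first violation of (21) occurs strictly between $b^{i-1}$ and $b^{i+1}$. An infinite history thus belongs to at most two of these events, and $\sum_iP(\mathcal B_i)\le2$. This contradiction proves Eq. (3).

## V. SUMMARY AND DISCUSSION

Deleting $o(\sqrt n)$ random leaves from a DLA history is asymptotically indistinguishable from stopping it that many steps earlier. This symmetry limits the sharpness of the Laplace radius. Around any deterministic function of $n$, the radius obeys the lower half of a law of the iterated logarithm. Since $F_1^{(n)}\ge\sqrt n/2$, no such function predicts it to within a bounded number of particle diameters. The ensemble width and the time needed to reach a given radius obey corresponding bounds.

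The key estimate, Eq. (14), uses only that the walkers are independent, identically distributed and stopped at first contact. Planar geometry enters through the capacity bounds of Section III A and the leaf count (7). Our proof of the latter gives a very small $\ell$, but Eqs. (4) and (5) hold with any $\ell$ for which Eq. (7) is true.

The choice between the vanishing width proposed in Ref. [3] and the small positive limit reported in Refs. [4,5] remains open. Our argument detects only the noise carried by particles that leave later growth unchanged. A positive limit would require a proof that the growth instability amplifies fluctuations up to the scale of the whole cluster.

## APPENDIX A: THE NUMBER OF LEAVES

We prove Eq. (7). In this appendix $L_n$ counts all leaves, $B(z,r)$ is an open disc, and $\omega$ is the harmonic measure of the current set $A$. Let $K$ be a large constant, fixed in Appendix B, and put $M=(4K+5)^2$ and $\eta=10^{-3}$. Centers are at least a unit distance apart, so a disc of radius $2K+2$ contains at most $M$ of them.

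We repeatedly use the following property of Brownian motion. It follows a given polygonal path to within a given distance with a probability bounded below in terms of that distance and the length of the path.

**Opening a trial.** Stop a walker when its distance to the set of centers first equals $K$. Call its position $o$ and a nearest center $p$. The disc $Z=B(o,K)$ contains no center. Choose coordinates with $p=0$ and $o=iK$.

Any other center $q$ has $|q|\ge1$ and $2K\operatorname{Im}q\le|q|^2$. For $0.9\le y\le K$ and large $K$, it follows that

$$|q-iy|^2\ge1-y/K+y^2\ge1.8.$$

The walker can therefore follow the imaginary axis and stick to $p$ at a point $v$ with $|v-i|\le\eta$. Whatever the past, this has probability at least some $\kappa=\kappa(K)\in(0,1)$. When it happens, we open a *trial* with disc $Z$, in stage 1.

**Stages.** Each stage has a target $T$, the arc of the unit circle about $v$ within distance $\eta$ of a specified point. This point is $v+i$ in stage 1 and $v+e^{i\pi/12}$ in stage 2. A stage ends when a new center is placed in $Z$.

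- If the new center is not in $T$, the trial is discarded.
- If it is in $T$ during stage 1, we call it $v'$ and move to stage 2.
- If it is in $T$ during stage 2, the trial succeeds, and $v$ has two children.

Put $Z^+=B(o,K+2)$. Appendix B shows that, after decreasing $\kappa$ if necessary, every trial in either stage satisfies

$$\omega(Z)\le\frac{\omega(T)}\kappa+\frac{\omega(Z^+)}{2M}. \tag{A1}$$

**Unfinished trials give leaves.** A child of $v$ lies on the unit circle about $v$ and outside $B(p,1)$. Its imaginary part is at least $0.49$, so it lies in $Z$. Any child of $v'$ also lies in $Z$. Hence $v$ is a leaf while its trial is in stage 1, and $v'$ is a leaf while its trial is in stage 2.

Distinct trials have distinct $v$ and distinct $v'$. At most $L_n$ trials are therefore in either stage at time $n$. The number of successes is also at most $L_n$, because a finite rooted tree has more leaves than vertices with two or more children.

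**Counting.** Let $X_1$, $X_2$ and $X_3$ count the trials that by time $n$ have been opened, have reached stage 2, and have succeeded. Fix $s\in\{1,2\}$. Among the trials in stage $s$ just before step $j$, let $\alpha_j$, $\beta_j$ and $\chi_j$ count those for which $z_j$ lies in $Z$, $T$ and $Z^+$, respectively. Each count is at most $M$, since the corresponding points $v$ lie within $2K+2$ of $z_j$. Moreover,

$$\sum_{j\le n}\alpha_j\ge X_s-L_n,\qquad\sum_{j\le n}\beta_j=X_{s+1},\qquad\sum_{j\le n}\chi_j\le MX_s.$$

By Eq. (A1), the partial sums of $\beta_j/\kappa+\chi_j/(2M)-\alpha_j$ form a submartingale with bounded increments.

Set $\ell=\kappa^3/100$. Apply the Azuma–Hoeffding inequality to these two submartingales and to the number of opened trials. Outside an event of probability $3e^{-cn}$, we obtain

$$X_1\ge\kappa n/2,\qquad X_{s+1}\ge\kappa\,(X_s/2-L_n-\ell n)\quad(s=1,2).$$

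If also $L_n\le\ell n$, these inequalities give $X_3\ge(\kappa^3/8-3\ell)n>\ell n$. This contradicts $X_3\le L_n$, and Eq. (7) follows.

## APPENDIX B: ESTIMATE OF THE HARMONIC MEASURE IN A TRIAL

We prove Eq. (A1). During a trial, all centers other than $v$ and, in stage 2, $v'$ lie outside $Z$. Put $\delta=4/K^2$ and

$$U=\{z:\ K\le|z-o|\le K+1/K,\ \operatorname{dist}(z,A)\ge\delta\}.$$

We divide the walkers that stick in $Z$ according to whether they first visit $U$.

**Walkers that visit $U$.** We show that a walker at any $z\in U$ sticks in $T$ with probability at least $\kappa(K)$. By the strong Markov property, a visit to $U$ then has probability at most $\omega(T)/\kappa$.

Let $r=|z-o|$. Let $\zeta_d$ be the point at distance $d$ from $z$ on the segment from $z$ to $o$, and put $t=d/r\le d/K$. For a center $q\notin Z$,

$$\begin{aligned}
|\zeta_d-q|^2&=(1-t)|z-q|^2+t\big(|o-q|^2-r^2\big)+d^2\\
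&\ge(1-t)(1+2\delta)-3t+d^2\\
&\ge1+8/K^2-5d/K+d^2.
\end{aligned}$$

This is always at least $1+1/K^2$. For $d\ge0.6$ and $K\ge300$ it exceeds $1.16^2$.

It remains to avoid $v$ and $v'$, which lie within $2\eta$ of $i$ and $2i$. Suppose first that $|z|>7$. The segment then stays farther than $1.4$ from both points. This follows by comparing distances to $0$ for $d\le3.5$, and distances to $o$ for $d>3.5$.

Suppose instead that $|z|\le7$. Then $|\operatorname{Im}z|=O(1/K)$ and $|\operatorname{Re}z|\ge1-O(1/K)$, and the first five units of the segment are vertical up to $O(1/K)$. Follow the segment to $d=0.6$ and step horizontally by $0.1$ away from the imaginary axis. Continue parallel to the segment to its end, and step back to $o$. For large $K$, this path stays at least $1.06$ from $v$ and $v'$. From the first sidestep onward, it also stays at least $1.06$ from every other center.

From $o$, go straight to $v+i$ in stage 1. In stage 2, go straight to $v+e^{i\pi/12}+1$ and then horizontally to $v+e^{i\pi/12}$. These paths remain at least $1.2$ inside $Z$, and in stage 2 at least $1.2$ from $v'$. They enter the disc of $v$ transversally at the middle of $T$.

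Extend the whole path slightly into that disc. Its length is at most $3K$. A walker that follows it closely enough, with a tolerance depending only on $K$, sticks in $T$. This proves the claim.

**Walkers that avoid $U$.** From any point within $\delta$ of $A$, Brownian motion hits $A$ before moving a distance $4\delta$ with probability at least a universal $c_0>0$. Indeed, $A$ contains a disc of radius $\delta$ whose center is within $2\delta$ of that point.

Let $\mathcal E$ be the event that the walker reaches the circle $|z-o|=K+1/(2K)$ no later than it sticks, and first does so within $\delta$ of $A$. The preceding estimate gives

$$c_0P(\mathcal E)\le\omega(Z^+).$$

A walker that sticks in $Z$ without visiting $U$ must realize $\mathcal E$. It must then travel a distance $1/(2K)$ while staying within $\delta$ of $A$. This requires surviving $\lfloor K/32\rfloor$ successive displacements of size $4\delta$. The probability of such a walker is therefore at most

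$$c_0^{-1}(1-c_0)^{\lfloor K/32\rfloor}\,\omega(Z^+).$$

Since $M$ grows only quadratically in $K$, we can fix $K$ so large that the prefactor is at most $1/(2M)$. Adding the two contributions proves Eq. (A1).
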